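# Flavour changing effects of a light stabilized radion in the Randall-Sundrum model

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study radion emission in weak decays, which is thought to give the strongest laboratory bounds on the radion vev for masses below a few GeV. These bounds rest on a higgs-like top penguin. We find that for a Standard Model confined to the visible brane this vertex is absent, to all orders in the Standard Model couplings. At one loop it is cancelled by the Yukawa part of the trace anomaly. We compute the remaining $b\to s\phi$ amplitude for arbitrary higgs-curvature coupling. For a light radion it is $4\times10^{-4}$ times the amplitude in use, so the reach of $B\to K\phi$ in the vev falls from about $10^3$ TeV to about 1 TeV. We also show that $K\to\pi\phi$ vanishes at leading chiral order, and that for a massless radion it is fixed exactly by the slope of a spin-two form factor. An estimate of this slope lowers the kaon bound from $10^3$ TeV to about 20 TeV.

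---

In the Randall-Sundrum model [1], stabilized as proposed by Goldberger and Wise [2], the radion can be far lighter than any other new state. Mahanta and Rakshit [3] asked how its vev and mass are limited by low energy data. Using the classical trace of the energy-momentum tensor, they estimated several loop effects, including a 2.6% shift of the $WWh$ coupling. They also inferred from LEP a mass bound near 35 GeV for a vev of 1 TeV. Collider searches have since been extended considerably [4].

Below the $B$ mass, rare meson decays appear to be much more sensitive than these probes. The vertex responsible is taken from the light higgs calculation [5]. Davoudiasl and Pontón [6] used it for the loop induced part of $b\to s\phi$. Girmohanta et al. [7] used it to derive $B$ and $K$ bounds on a dilaton with universal quark couplings. The recent effective theory of Cao et al. [8] starts from the full trace, but keeps only the flavour diagonal part of the Yukawa anomaly in the mass basis. Its low energy Lagrangian again contains non-derivative $bs$ and $sd$ couplings.

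Our purpose is to show that a scalar coupled to the full trace has no such couplings, and to find what replaces them. The closest earlier calculation is that of Degrassi, Gabrielli and Trentadue [9], who obtained the one loop flavour changing vertex of a graviton. They applied it to spin-two particles and not to the radion. Its trace will provide an independent check of our one loop functions.

Let $\Lambda=\langle\phi\rangle$ and $\sigma=\tilde\phi/\Lambda$, where $\tilde\phi$ is the fluctuation of the radion. As in [3], all Standard Model (SM) fields live on the visible brane. They feel the radion only through the induced metric $g_{\mu\nu}=\Omega^2\eta_{\mu\nu}$, with $\Omega=1+\sigma$. We work to first order in $1/\Lambda$, where the coupling is $-\sigma T^\mu_\mu$. Including the curvature coupling $\xi$ [10], the higgs Lagrangian is

$$L_H=\Omega^2|DH|^2+\Omega^4\left(\tfrac12 m_h^2|H|^2-\lambda|H|^4\right)-6\xi\,\Omega\Box\Omega\,|H|^2. \tag{1}$$

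The conformal value is $\xi=1/6$.

Now rescale $H\to H/\Omega$ and $\psi\to\psi/\Omega^{3/2}$. The cutoff of the brane theory is a proper length, so in the new variables each running coupling $g_i(\mu)$ becomes $g_i(\mu/\Omega)$ [11]. For a radion of momentum $q$ this gives

$$L_I=\sigma\left[m_h^2-(1-6\xi)q^2\right]|H|^2-\sigma\sum_i\beta_i\frac{\partial L_{SM}}{\partial g_i}. \tag{2}$$

The gauge terms in the sum are the familiar anomalous couplings to gluons and photons [10]. The Yukawa terms have the same origin, and they are of the same order as the penguin.

## Loop induced flavour changing effects

**i) Absence of the penguin to all orders.** We first show that, well below the weak scale $M$, every flavour changing radion amplitude carries a factor $1/M^2$. In particular the $bs\phi$ coupling is of order $m_b^3/(M^2\Lambda)$, whereas the higgs-like penguin is of order $m_b/\Lambda$.

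Use the unrescaled fields and integrate out $W$, $Z$, $t$ and $h$ in an arbitrary background metric. The SM has no anomaly in general coordinate invariance. The result is therefore a sum of covariant local operators whose coefficients are constants. For down type quarks the terms of dimension four or less are

$$\sqrt{-g}\left[\bar d_LZ_L\,i\gamma^\mu\nabla_\mu d_L+\bar d_RZ_R\,i\gamma^\mu\nabla_\mu d_R-(\bar d_L\mathcal M d_R+{\rm h.c.})\right], \tag{3}$$

where $\nabla$ contains the gauge fields and the spin connection.

The flavour matrices $Z_L$, $Z_R$ and $\mathcal M$ include all weak loops but do not depend on the metric. A constant linear change of the quark fields therefore sets $Z_{L,R}=1$ and diagonalizes $\mathcal M$ for every $\sigma(x)$ at once. This is the argument of Feinberg, Kabir and Weinberg [12], applied to the metric in place of the photon. Hence (3) contains no flavour changing radion vertex. The up sector works in the same way.

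At dimension five the possible operators are the dipoles and $\mathcal R\,\bar d_Ld_R$, where $\mathcal R$ is the scalar curvature. These flip chirality. The SM is invariant under rotations of $d_R$ when $Y_d=0$, so their coefficients contain a down type quark mass and scale as $m_d/M^2$. All other flavour changing operators have dimension six or more. This proves the statement.

The argument fails for a higgs boson. A higgs background changes $m_t$ and $m_W$ relative to the cutoff, and so changes $Z_L$ and $\mathcal M$. A radion background leaves all such ratios fixed.

**ii) The $b\to s\phi$ vertex at one loop.** We now exhibit the cancellation and compute the remainder. We use the form (2), set $m_s=0$, and begin with $\xi=0$.

The background $H=(0,v\Omega/\sqrt2)$ then solves the classical field equation. We take the gauge fixing term $-|\partial\cdot W^+-im_W\Omega G^+|^2$, where $G^\pm$ are the Goldstone fields. The radion vertices needed, apart from the anomaly, are

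$$\sigma\Big[-\sum_f m_f\bar ff+2m_W^2W^+\!\cdot W^--(2m_W^2+q^2)G^+G^-\Big]+2im_W\,\partial_\mu\sigma\,(W^{+\mu}G^--W^{-\mu}G^+). \tag{4}$$

The charged couplings of an up type quark $u_i$ are

$$\frac{g}{\sqrt2}V_{ib}\,\bar u_i\left[\gamma^\mu P_LW^+_\mu+\frac{m_iP_L-m_bP_R}{m_W}G^+\right]b+{\rm h.c.},$$

and similarly for $s$. With $\lambda_i=V_{is}^*V_{ib}$ and $x_i=m_i^2/m_W^2$, we write the on-shell vertex as

$$L_{\rm eff}=\frac{g^2}{32\pi^2}\sum_i\lambda_iA(x_i)\,m_b\,\sigma\,\bar s_Lb_R+{\rm h.c.},\qquad A=A_u+A_W+A_b+A_{an}. \tag{5}$$

The four terms come from emission off the internal quark, the internal boson and the external $b$, and from the anomaly.

In the following integrals $m_W=1$, $\bar z=1-z$ and $D=z+\bar zx$. The Feynman parameters $y$ and $y'$ belong to the two halves of the emitting line, with $y$ next to the $b$ vertex. They run over $y,y'\ge0$, $y+y'\le1$.

For emission from the internal quark, put $z=1-y-y'$ and $w=yzm_b^2+yy'q^2$. Shift the loop momentum to $\ell$ and use the Dirac equation. The numerator of the two quark propagators then has a part $m_im_b(1-2y)$ that is odd in the Dirac matrices, and an even part $\ell^2+x-w$. The even part contributes only through the $m_bP_R$ Goldstone vertex. We obtain

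$$A_u=x\int dy\,dy'\left[\frac{x-w-(2+x)(1-2y)}{D-w}+2\ln(D-w)+1\right]. \tag{6}$$

For emission from the boson, put $z=y+y'$ and $w'=y\bar zm_b^2+yy'q^2$. Then

$$A_W=-\int dy\,dy'\;\frac{4y-x(2+q^2)(1-y)+2zm_b^2-2y'q^2}{D-w'}. \tag{7}$$

The first term in the numerator comes from the $WW$ vertex and the second from the $GG$ vertex. The last two come from the mixed vertex in (4).

Emission from the external $b$ gives

$$A_b=-x\int_0^1dz\,\ln D. \tag{8}$$

The ultraviolet poles of (6) and (8) cancel and have been dropped.

First neglect $m_b^2$ and $q^2$. Integrate over $y$ at fixed $z$, and integrate the resulting term $x(1-2z)\ln D$ by parts. The denominators cancel and leave

$$A_u+A_W+A_b=\int_0^1dz\,[2x-(2+x)z]=\tfrac32x-1. \tag{9}$$

The constant drops out because $\sum_i\lambda_i=0$. What is left is the standard penguin [5,7].

The anomaly in (2) contains $\sigma\,\bar Q\beta_{Y_d}Hd_R$. The one loop beta function is [13]

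$$16\pi^2\beta_{Y_d}=\tfrac32\left(Y_dY_d^\dagger-Y_uY_u^\dagger\right)Y_d+(\text{flavour singlet})\,Y_d. \tag{10}$$

In the down quark mass basis $(Y_uY_u^\dagger)_{sb}=\frac12g^2\sum_i\lambda_ix_i$. Hence

$$A_{an}=-\tfrac32x, \tag{11}$$

which cancels the penguin in (9) for every internal quark mass.

At the next order $A=m_b^2F_1(x)+q^2F_2(x)$. Expand (6) and (7) once in $m_b^2$ and $q^2$. At fixed $s=y+y'$ the measure is $s\,ds$, and the averages of $y$, $y^2$, $yy'$ and $y^2y'$ are $s/2$, $s^2/3$, $s^2/6$ and $s^3/12$. This gives

$$F_1=\int_0^1dz\left[\frac{3x^2z\bar z^2+6x\bar zz^2-(2+x)\left(xz\bar z^2(4z-1)+4\bar zz^3\right)}{6D^2}-\frac{3xz\bar z^2+4z^2}{2D}\right],$$

$$F_2=\int_0^1dz\left[\frac{x^2\bar z^3+2xz^3-(2+x)(xz\bar z^3+z^4)}{6D^2}+\frac{2z^2+xz(2-z)-x\bar z^3}{2D}\right]. \tag{12}$$

The integrals are elementary:

$$F_1=-\frac{44-194x+243x^2-98x^3+5x^4+6x(2-15x+10x^2)\ln x}{36(1-x)^4},$$

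$$F_2=\frac{14+34x-27x^2-14x^3-7x^4+6x(5+12x-5x^2+3x^3)\ln x}{36(1-x)^4}. \tag{13}$$

Both are finite at $x=0$, where $F_1=-11/9$ and $F_2=7/18$. We may therefore treat $u$ and $c$ as massless.

To check (13), take the trace of the graviton vertex in Eq. (14) of the first paper of [9]. For $m_s=0$ it is proportional to $-4m_b^2g_a+q^2(3g_b-2g_a)$, with $g_a$ and $g_b$ given in Eq. (13) there. We find $F_1=-g_a$ and $F_2=(3g_b-2g_a)/4$, with the same overall normalization. That calculation uses unrescaled fields and a different gauge, so no anomaly is added to it separately. It thus confirms the cancellation as well as the remainder.

Finally we restore $\xi$. On shell it adds $6\xi m_\phi^2\sigma|H|^2$ to (2). To leading order in the external momenta this shifts the vev by $\delta v/v=6\xi m_\phi^2\sigma/m_h^2$ at fixed cutoff. The response to such a shift is (9), with no anomaly to cancel it. The complete one loop vertex at this order is therefore

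$$L_{\rm eff}=\rho\,\frac{3m_t^2\lambda_t}{16\pi^2v^2}\,\frac{m_b}{\Lambda}\,\tilde\phi\,\bar s_Lb_R+{\rm h.c.},\qquad
\rho=\frac{2\left(m_b^2\bar F_1+m_\phi^2\bar F_2\right)}{3m_t^2}+\frac{6\xi m_\phi^2}{m_h^2}, \tag{14}$$

where $\bar F_k=F_k(x_t)-F_k(0)$. The higgs-like vertex corresponds to $\rho=1$.

For $m_t=163$ GeV we have $x_t=4.1$, $\bar F_1=0.69$ and $\bar F_2=0.48$. With $m_b=4.8$ GeV,

$$\rho=\left[4.0+(0.12+3.8\,\xi)\,(m_\phi/{\rm GeV})^2\right]\times10^{-4}. \tag{15}$$

For a light radion the rate is smaller than the higgs-like one by a factor $1.6\times10^{-7}$.

**iii) Mixing with the higgs.** The same mechanism removes the top loop mass mixing behind the 2.6% shift of [3]. In unrescaled fields the full effective potential is $\Omega^4V(h)$ plus a function of $\sigma$ alone. Its mixed second derivative is $4V'(v)$, which vanishes at the minimum. Only mixing proportional to $q^2$ remains, and this renormalizes the free parameter $\xi$. The absence of mass mixing is known [10,14]. We record it because it shows that the $WWh$ shift is not a prediction of the model.

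**iv) Departures from the brane model.** If SM fields propagate in the bulk, their couplings can depend on $\sigma$ explicitly. Suppose that, measured in the induced metric, $v\to v(1+k\sigma)$ and $y_t\to y_t(1+\gamma\sigma)$ at a matching scale $M_*$.

By (10), the $sb$ entry of the mass matrix at the scale $m_t$ contains $\frac32\lambda_tm_b\,y_t^2\ln(M_*/m_t)/16\pi^2$. Varying it gives, to leading logarithmic accuracy,

$$\delta\rho=k-2\gamma\ln(M_*/m_t). \tag{16}$$

The unsuppressed penguin thus measures the departure from a purely metric coupling. It can be sizeable in bulk models, which also have tree level flavour violation [15]. The bounds below do not apply to such models.

## Direct production in meson decays

**i) An exact relation.** Consider a transition between two pseudoscalar mesons with momenta $p$ and $p'$. Put $P=p+p'$, $q=p-p'$ and $\Delta=P\cdot q=p^2-p'^2\ne0$. In general

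$$\langle p'|T^{\mu\nu}|p\rangle=a_1P^\mu P^\nu+a_2(P^\mu q^\nu+q^\mu P^\nu)+a_3q^\mu q^\nu+a_4\eta^{\mu\nu}.$$

Conservation requires $a_1\Delta+a_2q^2=0$ and $a_2\Delta+a_3q^2+a_4=0$. Defining $E=-a_2/\Delta$, we get $a_1=q^2E$ and $a_4=\Delta^2E-q^2a_3$. Therefore

$$\langle p'|T^\mu_\mu|p\rangle=(2\Delta^2+q^2P^2)\,E(q^2)-3q^2a_3(q^2). \tag{17}$$

We neglect electromagnetism, so that no massless state can produce a pole at $q^2=0$. The amplitude for emitting a massless radion is then

$${\cal A}=-\frac{2\Delta^2}{\Lambda}\,E(0),\qquad E(0)=\frac{da_1}{dq^2}\Big|_{q^2=0}. \tag{18}$$

This holds nonperturbatively in QCD. It is independent of $\xi$, which enters only $a_3$. The emission is governed by a spin-two transition radius, and the $\Delta^2$ replaces the single power of $\Delta$ in the higgs amplitude.

**ii) $B$ decays.** Treating the $b$ quark as on shell, (14) gives

$${\cal A}(B\to K\phi)=\rho\,\frac{3m_t^2\lambda_t}{32\pi^2v^2}\,\frac{m_B^2-m_K^2}{\Lambda}\,f_0(m_\phi^2),\qquad\Gamma=\frac{|{\cal A}|^2|\vec p_K|}{8\pi m_B^2}. \tag{19}$$

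We take $|\lambda_t|=0.041$, $\tau_B=1.64$ ps and $f_0=0.33/(1-q^2/37.5\,{\rm GeV}^2)$, the form factor used in [7]. The branching ratios for $\Lambda=1$ TeV are listed below. They scale as $1/\Lambda^2$.

| $m_\phi$ (GeV) | higgs-like vertex | Eq. (14), $\xi=0$ | Eq. (14), $\xi=1/6$ |
|---|---|---|---|
| 0.5 | $2.3\times10^{-2}$ | $4\times10^{-9}$ | $4\times10^{-9}$ |
| 2 | $2.4\times10^{-2}$ | $5\times10^{-9}$ | $1\times10^{-8}$ |
| 4 | $2.7\times10^{-2}$ | $1\times10^{-8}$ | $7\times10^{-8}$ |

We have not computed QCD corrections or the long distance effects of four quark operators. They may change the last two columns by factors of order one, and by more near charmonium resonances. By the all orders argument above, they cannot restore the $m_t^2$ enhancement.

The strongest LHCb limit on $B^+\to K^+\phi$ followed by $\phi\to\mu^+\mu^-$ is $2\times10^{-10}$ [16]. At $m_\phi=2$ GeV the gluon mode dominates the radion width, and the muon fraction is about $10^{-2}$ [6]. The best possible reach in $\Lambda$ is then about $10^3$ TeV with the higgs-like vertex, but no more than about 1 TeV with (14).

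The inclusive branching ratio of $b\to s\phi$ likewise falls from $0.3$ to $5\times10^{-8}$ at $\Lambda=1$ TeV. The inclusive limit of 11% used in [7] therefore gives no useful bound on a brane radion.

Once the penguin is gone, radiation in ordinary tree level decays is an equally important source of radions. In rescaled fields the Fermi interaction carries a factor $1-2\sigma$. For $b$ decay into three massless fermions of total momentum $k$, emission replaces the $b$ spinor $u$ by

$$\frac1\Lambda\left[\frac{m_b(\gamma\cdot k+m_b)}{k^2-m_b^2}-2\right]u.$$

The sum over the three fermions is proportional to $k^4\,\gamma\cdot k\,P_L$. Put $y=k^2/m_b^2$ and $r=m_\phi^2/m_b^2$. Taking the spin trace and integrating over the radion momentum, we find, relative to the nonradiative width $\Gamma_0$,

$$\frac{\Gamma}{\Gamma_0}=\frac{m_b^2}{32\pi^2\Lambda^2}\int_0^{(1-\sqrt r)^2}\!dy\,\sqrt{(1-y-r)^2-4yr}\;\frac{y^2\left[(1+y-r)(9-11y+4y^2)+4y(3-2y)\right]}{(1-y)^2}. \tag{20}$$

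For $m_\phi=1$ GeV and $\Lambda=1$ TeV this is $8\times10^{-8}$. It ignores the charm mass, but shows that the four quark operators give an inclusive rate of the same small order as (14).

**iii) Kaon decays.** The short distance vertex is now negligible, and we use chiral perturbation theory in a background metric [17].

At order $p^2$ the curvature cannot couple to the mesons, since it is itself of order $p^2$. Including weak and isospin breaking terms, the part of the Lagrangian quadratic in the meson fields $\Phi$ is

$$\sqrt{-g}\left[g^{\mu\nu}\partial_\mu\Phi^\dagger Z\,\partial_\nu\Phi-\Phi^\dagger{\cal M}^2\Phi\right], \tag{21}$$

with constant $Z$ and ${\cal M}^2$. One constant transformation diagonalizes both matrices, as in radiative kaon decays [18]. Hence $K\to\pi\phi$ and $\eta\to\pi^0\phi$ vanish at this order for all $m_\phi$.

This is implicit in the light higgs amplitude of Leutwyler and Shifman [19]. Its long distance part is proportional to $1-\kappa$, where $\kappa=2/9$ measures the response of $\Lambda_{QCD}$ to the scalar. For the radion $\kappa=1$.

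At order $p^4$ the form factor $E$ is a constant, and it receives no loop contribution. After diagonalization the only one loop graphs are tadpoles and a bubble in the $q^2$ channel. A tadpole is at most quadratic in the external momenta, so it cannot produce $q^2P^\mu P^\nu$. In the bubble, $P$ enters only through a four meson vertex that is at most linear in $P\cdot\ell$, so no $P^\mu P^\nu$ term arises. By (18), the massless radion amplitude at this order is a single low energy constant, with no chiral logarithm.

We have not determined this constant, so the following numbers are estimates. Write

$$E(0)=c\,\frac{\epsilon}{2m_{f_2}^2}.$$

Here $\epsilon=1.55\times10^{-7}$ is the weak $K^+\pi^+$ kinetic mixing obtained from $K\to\pi\pi$ (half the constant $\gamma_1$ of [20]). The factor $1/2m_{f_2}^2$, with $m_{f_2}=1.27$ GeV, is the slope of $a_1$ for a pion under tensor meson dominance. In naive factorization each of the two weak currents carries this slope, and the diagonalization of (21) removes one of them. This suggests $|c|\approx1$. For $m_\phi\ll m_K$ we obtain

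$${\rm BR}(K^+\to\pi^+\phi)\approx1.6\times10^{-8}\,|c|^2\,({\rm TeV}/\Lambda)^2. \tag{22}$$

The higgs-like vertex would give $7\times10^{-5}\,({\rm TeV}/\Lambda)^2$.

NA62 limits this mode to a few times $10^{-11}$ for a light scalar that escapes the detector [21]. Taking $5\times10^{-11}$, the bound changes from $\Lambda\gtrsim1200$ TeV to $\Lambda\gtrsim20\,|c|$ TeV. A firm kaon bound requires a nonperturbative calculation of $E(0)$.

## Conclusions

We have shown that a radion coupled through the induced metric has no higgs-like flavour changing vertex at any order in the SM couplings. At one loop the Yukawa anomaly cancels the top penguin, and the remaining amplitude is given by (14). The same conclusion holds for any scalar coupled to the full trace of the energy-momentum tensor.

The cancellation, the relation (18) and the chiral statements follow from symmetry, and (14) is a complete one loop result at leading order in the external masses. The hadronic branching ratios are less precise, and the kaon bound depends on one constant that we have only estimated.

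The effect is to weaken the accepted bounds. For a radion of about 2 GeV, the range of $\Lambda$ from a few TeV to $10^3$ TeV is not excluded by rare $B$ decays. Beam dump limits and projections that assume production through the $B$ or $K$ penguin must also be recomputed for this model. Flavour conserving production is unaffected at leading order. For GeV masses the radion vev is therefore tested mainly by such processes, including the radiation from a $Z$ boson considered in [3].
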